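\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\CNL}{\mathrm{CNL}_{\calO}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\cris}{\mathrm{cr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Sp}{\widetilde{S}_p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

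\newtheorem{mainthm}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}

\title[Automorphic points on every component]{Automorphic points on every component of a polarized deformation ring: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen proved that, under Taylor--Wiles hypotheses and a local unobstructedness hypothesis at $p$, each irreducible component of a universal polarized deformation space has an automorphic point. We give a shorter proof of the full theorem. Krull's height theorem provides a curve in the component which satisfies the desired conditions at $p$. A curve of characteristic $p$ would become unramified away from $p$ after a solvable base change, and so is excluded by finiteness theorems that require no choice of local components away from $p$. A curve of characteristic $0$ gives an automorphic point.
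\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The infinite fern of Gouv\^ea and Mazur \cite{GM} and its higher dimensional versions \cite{Che,HMS} show that automorphic points are Zariski dense in certain components of Galois deformation spaces. To reach the whole space, one needs an automorphic point on every component to start from. B\"ockle \cite{Boc} found such points for $\GL_2$ over $\Q$, and Allen \cite{All} found them for polarized representations of any dimension over CM fields. The purpose of this paper is to simplify the proof of Allen's theorem.

Let $p$ be an odd prime and fix $\iota:\Qbar_p\xrightarrow{\sim}\C$. Let $E\subset\Qbar_p$ be finite over $\Q_p$, with integers $\calO$, uniformizer $\varpi$ and residue field $\F$. Let $F$ be an imaginary CM field, $F^+$ its maximal totally real subfield, and $c\in G_{F^+}$ a complex conjugation. Take a finite set $S$ of finite places of $F^+$ that contains the set $S_p$ of places above $p$. Write $G_{F,S}$ and $G_{F^+,S}$ for the Galois groups over $F$ and $F^+$ of the maximal extension of $F$ unramified outside $S$. We are given a totally odd de Rham character $\mu:G_{F^+,S}\to\calO^\times$ and a continuous absolutely irreducible representation
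\[ \rhobar:G_{F,S}\longrightarrow\GL_n(\F),\qquad \rhobar^c\cong\rhobar^\vee\otimes\mu. \]
The deformations $\rho$ of $\rhobar$ with $\rho^c\cong\rho^\vee\otimes\mu$ are classified by a quotient $R^{\pol}$ of the universal deformation ring. A $\Qbar_p$-point $x$ of $\Spec R^{\pol}$ is \emph{automorphic} if $(\rho_x,\mu)\cong(\rho_{\pi,\iota},\chi_\iota\epsilon^{1-n})$ for some regular algebraic polarized cuspidal automorphic representation $(\pi,\chi)$ of $\GL_n(\A_F)$.

\begin{mainthm}[Allen]\label{thm:main}
Suppose that the places in $S_p$ split in $F$ and that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} Some regular algebraic polarized cuspidal automorphic representation $(\pi,\chi)$ of $\GL_n(\A_F)$ has $\rhobar_{\pi,\iota}\cong\rhobar\otimes\Fbar_p$, has $\chi_\iota\epsilon^{1-n}$ congruent to $\mu$, and satisfies one of:
\begin{itemize}
\item[\textup{(pd)}] $p\nmid n$, and $\rho_{\pi,\iota}|_{G_v}$ is potentially diagonalizable for all $v|p$;
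\item[\textup{(ord)}] $\pi$ is $\iota$-ordinary.
\end{itemize}
\item\label{b} The group $\rhobar(G_{F(\zeta_p)})$ is adequate, and $F$ does not contain $\zeta_p$.
\item\label{c} $\Hom_{G_v}(\rhobar,\rhobar(1))=0$ for all places $v|p$ of $F$.
\end{enumerate}
Then each irreducible component of $\Spec R^{\pol}$ contains an automorphic point.
\end{mainthm}

For $\mu=\epsilon^{1-n}\delta_{F/F^+}^n$ the automorphic representations are conjugate self dual, and one obtains \cite[Theorem~1]{All}. We prove the sharper form of the result, \cite[Theorems~5.3.1 and~5.3.2]{All}, in which the point lies on prescribed local components at $p$. This is Theorem~\ref{thm:refined} below.

\subsection*{Strategy}
The plan is that of B\"ockle and Allen: intersect the given component with a locus $\Spec R_{\calS}$ of fixed weight, and show that the intersection has a point of characteristic $0$. The automorphic theorems we quote (\S\ref{sec:RT}) concern fixed weight only, and all of them are also used in \cite{All}. The plan has two steps, and we simplify both.

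The first step is to show that the intersection has positive dimension. Allen proves that $R^{\pol}$ is finite over the local lifting ring at $p$ and that the latter is regular. He then applies Serre's inequality for heights in regular local rings and transports the result back to $R^{\pol}$. We instead show directly, from Krull's height theorem, that imposing the condition at $v|p$ on \emph{any} complete local ring carrying a lift lowers its dimension by at most $\frac{n(n+1)}2[F_v:\Q_p]$. No finiteness is needed for this, and hypothesis~\ref{c} serves only to count generators. The device is the classical reduction to the diagonal, which also underlies the unramified case of Serre's inequality \cite[Chapter~V]{Ser}.

The second step, which is the longer one in \cite{All}, is the finiteness of $R_{\calS}$. Allen works with the components of $\Spec R_{\calS}$, over which inertia away from $p$ can only be made unipotent. In case (pd) he therefore uses Taylor's unipotent lifting rings \cite{Tay} and chooses a component of each. He needs these components to have characteristic $0$, finds an automorphic lift lying on all of them, and uses genericity and local-global compatibility to show that this lift lies on no other component.

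Our main observation is that this analysis can be omitted. One only has to exclude curves of characteristic $p$, and there a unipotent matrix has finite order. So a solvable base change removes all ramification away from $p$, and we never have to study a lifting ring at such a place. (Those rings do of course occur in the proofs of the theorems that both we and Allen quote.) The local fact is the familiar characteristic $p$ form of Grothendieck's monodromy argument \cite[Appendix]{ST}, and the descent of finiteness is the argument of Khare and Wintenberger \cite[Lemma~3.6]{KW}. Finiteness is also tested on the special fibre in \cite{AC} and \cite{EGPZ}, where the purpose is to change the condition at $p$.

The two steps together also show at once that $R^{\pol}$ is an $\calO$-flat complete intersection of the expected dimension (Corollary~\ref{cor:ci}). For this, \cite{All} appeals to the smoothness of automorphic points proved in \cite{AllSel}.

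\subsection*{Outline}
Section~\ref{sec:alg} contains the commutative algebra, and \S\ref{sec:local} the two local lemmas. In \S\ref{sec:global} we state the global results that we quote and prove the theorem.

\section*{Notation and conventions}

The category of complete Noetherian local $\calO$-algebras with residue field $\F$ is denoted $\CNL$. We write $\epsilon$ for the cyclotomic character, $\delta_{F/F^+}$ for the quadratic character of $F/F^+$, $G_v\supset I_v$ for decomposition and inertia groups, and $h^i$ for $\dim_\F H^i$. A de Rham representation of $G_v$, $v|p$, has \emph{weight} $\lambda=(\lambda_{\sigma,1}\ge\dots\ge\lambda_{\sigma,n})_\sigma$ if its Hodge--Tate weights at $\sigma:F_v\hookrightarrow\Qbar_p$ are the integers $\lambda_{\sigma,j}+n-j$. It has \emph{regular weight} if there is such a $\lambda$.

The terms \emph{potentially diagonalizable}, \emph{ordinary}, \emph{$\iota$-ordinary} and \emph{level potentially prime to $p$} are those of \cite[\S\S1.4, 2.1]{BLGGT}. As in \cite{All}, the sign of $\chi$ is normalized to make $\chi_\iota\epsilon^{1-n}$ totally odd. \emph{Adequate} is meant in the sense of \cite{Tho17}, which agrees with \cite{Tho12} when $p\nmid n$.

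We enlarge $E$ when convenient, for instance so that the weights and inertial types in use are defined over it. This replaces each deformation ring $R$ by the finite flat extension $R\otimes_\calO\calO'$. A domain quotient $D$ of $R$ is then replaced by the quotient of $D\otimes_\calO\calO'$ by a minimal prime. The new domain is a finite extension of $D$, and it is an irreducible component if $D$ was. All our assertions can be checked after such a replacement.

\section{Intersections}\label{sec:alg}

\subsection{Reduction to the diagonal}

\begin{lem}\label{lem:diag}
Let $\Lambda$ be a quotient of $\calO[[x_1,\dots,x_N]]$, and let $B=\Lambda/I$ be $\calO$-flat of dimension $1+b$. For every morphism $\phi:\Lambda\to A$ in $\CNL$,
\[ \dim A/\phi(I)A\ \ge\ \dim A-(N-b). \]
\end{lem}

\begin{proof}
We may take $\Lambda=\calO[[x_1,\dots,x_N]]$. Put $A'=A\widehat\otimes_\calO B=A[[x_1,\dots,x_N]]/(I)$. Then
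\[ A/\phi(I)A=A'/(x_1-\phi(x_1),\dots,x_N-\phi(x_N)). \]
By Krull's height theorem it suffices to show that $\dim A'=\dim A+b$.

A lift of a system of parameters of $B/\varpi$ gives a finite map $\calO[[y]]=\calO[[y_1,\dots,y_b]]\to B$. This map is injective because $\dim B=1+b$, so it is surjective on spectra. Its base change $A[[y]]\to A[[y]]\otimes_{\calO[[y]]}B=A'$ is again finite and surjective on spectra. Hence $\dim A'=\dim A[[y]]=\dim A+b$.
\end{proof}

\section{Local deformation theory}\label{sec:local}

In this section $v$ is a finite place of $F$.

\subsection{Residual characteristic $\ne p$}

\begin{lem}\label{lem:inertia}
Suppose $v\nmid p$. Let $D\in\CNL$ be a domain of characteristic $p$, and let $\rho:G_v\to\GL_n(D)$ be continuous. Then $\rho$ becomes unramified over a finite extension of $F_v$.
\end{lem}

\begin{proof}
We must show that $\rho(I_v)$ is finite. After a finite extension of $F_v$, the image of $\rho$ lies in the pro-$p$ group $1+\mathrm{M}_n(\frakm_D)$. Then $\rho$ is tame, and $\rho(I_v)$ is topologically generated by a matrix $g$ conjugate to $g^q$, where $q$ is the order of the residue field. The map $z\mapsto z^q$ permutes the eigenvalues of $g$, so they are roots of unity, and some power of $g$ is unipotent. A unipotent matrix in characteristic $p$ has finite order.
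\end{proof}

\subsection{Residual characteristic $p$}

Suppose $v|p$, and let $R_v^\square$ be the universal lifting ring of $\rhobar|_{G_v}$. For a weight $\lambda$ and an inertial type $\tau$, it has reduced $\calO$-flat quotients $R_v^{\lambda,\tau,\cris}$ and $R_v^{\lambda,\tau,\ord}$. Their $\Qbar_p$-points are the lifts of weight $\lambda$ and type $\tau$ that are potentially crystalline, respectively ordinary. Every irreducible component of either ring has dimension
\begin{equation}\label{eq:kisin}
1+n^2+\tfrac{n(n-1)}2[F_v:\Q_p],
\end{equation}
and $R_v^{\lambda,\tau,\cris}[1/p]$ is formally smooth over $E$, so its geometric components are disjoint. These facts are \cite[Corollary~2.7.7, Theorems~3.3.4 and~3.3.8]{Kis} and \cite[Lemma~3.3.3]{Ger}; see also \cite[Appendix~B]{FKP}.

By a \emph{local component} we mean a domain $R_v=R_v^\square/J_v$ which is
\begin{itemize}
\item in case (pd), an irreducible component of some $R_v^{\lambda,\tau,\cris}$ having a potentially diagonalizable point;
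\item in case (ord), an irreducible component of some $R_v^{\lambda,\tau,\ord}$.
\end{itemize}
In case (pd) all $\Qbar_p$-points of $R_v$ are potentially diagonalizable. Indeed, this property is constant on geometric components \cite[\S1.4]{BLGGT} and is invariant under $\Gal(\Qbar_p/E)$.

\begin{lem}\label{lem:cut}
Suppose $\Hom_{G_v}(\rhobar,\rhobar(1))=0$, and let $R_v^\square/J_v$ be a local component. For every morphism $R_v^\square\to A$ in $\CNL$,
\[ \dim A/J_vA\ \ge\ \dim A-\tfrac{n(n+1)}2[F_v:\Q_p]. \]
\end{lem}

\begin{proof}
Local duality gives $h^2(G_v,\ad\rhobar)=0$. By the local Euler characteristic formula, the tangent space $Z^1(G_v,\ad\rhobar)$ of $R_v^\square/\varpi$ has dimension
\[ N=n^2-h^0(G_v,\ad\rhobar)+h^1(G_v,\ad\rhobar)=n^2+n^2[F_v:\Q_p]. \]
So $R_v^\square$ is a quotient of $\calO[[x_1,\dots,x_N]]$. Now use Lemma~\ref{lem:diag} and \eqref{eq:kisin}.
\end{proof}

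\section{Polarized deformation rings and automorphic points}\label{sec:global}

\subsection{Setup}

From now on the places of $S_p$ split in $F$, and hypotheses \ref{a} and \ref{b} of Theorem~\ref{thm:main} are in force. Put
\[ d=\tfrac{n(n+1)}2[F^+:\Q]. \]

We first recall the standard presentation of $R^{\pol}$. The pairing giving $\rhobar^c\cong\rhobar^\vee\otimes\mu$ is symmetric, by \ref{a} and \cite[Theorem~2.1.1]{BLGGT}. So $\rhobar$ extends to a homomorphism $\rbar:G_{F^+,S}\to\calG_n(\F)$ of multiplier $\mu\bmod\varpi$, where $\calG_n$ is the group of \cite[\S2.1]{CHT}. By Schur's lemma, a polarized lift to $A$ carries a symmetric pairing lifting the given one, unique up to $1+\frakm_A$. As $p$ is odd, $1+\frakm_A$ consists of squares, so conjugation by scalars removes this ambiguity. Thus $R^{\pol}$ also classifies the deformations of $\rbar$ of multiplier $\mu$ (cf.\ \cite[Lemma~1.5]{Che}).

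Obstruction theory \cite[\S2.2]{CHT} now gives
\begin{equation}\label{eq:pres}
R^{\pol}\cong\calO[[x_1,\dots,x_g]]/(f_1,\dots,f_k),\qquad g-k\ \ge\ h^1-h^2=d,
\end{equation}
where $h^i=h^i(G_{F^+,S},\ad\rbar)$. The last equality is the global Euler characteristic formula.\footnote{If $F/F^+$ ramifies outside $S$, use the version for constructible sheaves \cite[Theorem~II.2.13]{Mil}, applied to the $c$-invariant part of the direct image of $\ad\rbar$ from $\Spec\calO_F[1/S]$ to $\Spec\calO_{F^+}[1/S]$.} Here $h^0=0$ because $c$ acts by $-1$ on the scalar matrices, and each complex conjugation has a $(-1)$-eigenspace of dimension $\frac{n(n+1)}2$ on $\ad\rbar$ because $\mu$ is totally odd \cite[Lemma~2.1.3]{CHT}.

Let $\Sp$ consist of one place of $F$ above each place of $S_p$. Choose a local component $R_v=R_v^\square/J_v$, of type $\tau_v$ say, for each $v\in\Sp$. Local components exist: take one through the point given by $\rho_{\pi,\iota}|_{G_v}$, which is ordinary in case (ord) by \cite[\S2.1]{BLGGT}. A lift representing the universal deformation gives maps $R_v^\square\to R^{\pol}$, and we set
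\[ J=\sum_{v\in\Sp}J_vR^{\pol},\qquad R_{\calS}=R^{\pol}/J. \]
The ideal $J$ does not depend on the lift \cite[Lemma~1.2.2]{BLGGT}. We have $\sum_{v\in\Sp}[F_v:\Q_p]=[F^+:\Q]$. So if \ref{c} holds, applying Lemma~\ref{lem:cut} at one place after another gives
\begin{equation}\label{eq:cut}
\dim A/JA\ \ge\ \dim A-d\qquad\text{for every nonzero quotient $A$ of $R^{\pol}$.}
\end{equation}

\subsection{Small $R=\mathbb{T}$ theorems from the literature}\label{sec:RT}

We state the special cases that we need, under the standing hypotheses of this section. The theorems of \cite{Tho12} are to be read together with \cite[\S7]{Tho17}. Conditions are stated only at $v\in\Sp$, since the polarization transfers them to the conjugate places.

\begin{thm}\label{thm:lifting}
Let $x$ be a $\Qbar_p$-point of $\Spec R^{\pol}$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textup{(\cite[Theorem~9]{DG}.)} In case \textup{(pd)}, if $\rho_x|_{G_v}$ is potentially diagonalizable of regular weight for all $v\in\Sp$, then $x$ is automorphic of level potentially prime to $p$.
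\item \textup{(\cite[Theorem~9.1]{Tho12}.)} In case \textup{(ord)}, if $\rho_x|_{G_v}$ is ordinary of regular weight for all $v\in\Sp$, then $x$ is automorphic and comes from an $\iota$-ordinary representation.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:known}
Suppose that all places of $S$ split in $F$ and that all $\tau_v$ are trivial.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{seed} \textup{(\cite[Theorem~A.4.1]{BLGG}.)} In case \textup{(pd)}, suppose $S=S_p$, and let $\rho_v$ be a potentially diagonalizable lift of $\rhobar|_{G_v}$ of regular weight for each $v\in\Sp$. Then $\Spec R^{\pol}$ has an automorphic point $x$, of level potentially prime to $p$, such that each $\rho_x|_{G_v}$ lies on the same geometric component of a potentially crystalline lifting ring as $\rho_v$.
\item\label{minimal} \textup{(\cite[Theorem~10.1]{Tho12}, \cite[Theorem~2.3.2]{BLGGT}.)} In case \textup{(pd)}, suppose that $S=S_p$, that each $R_v[1/p]$ is geometrically irreducible, and that $\Spec R_{\calS}$ has an automorphic point of level potentially prime to $p$. Then $R_{\calS}$ is finite over $\calO$.
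\item\label{ordfinite} \textup{(\cite[Theorem~10.2]{Tho12}.)} In case \textup{(ord)}, if $\pi$ is unramified outside $S$, then $R_{\calS}$ is finite over $\calO$.
\end{enumerate}
\end{thm}

\subsection{The main theorem}

We return to arbitrary $S$ and $\tau_v$, and first exclude curves of characteristic $p$.

\begin{prop}\label{prop:charp}
The ring $R_{\calS}/\varpi$ has dimension $0$.
\end{prop}

\begin{proof}
Let $D$ be a domain quotient of $R_{\calS}/\varpi$, and let $\rho:G_{F,S}\to\GL_n(D)$ be the corresponding deformation. We must show that $D=\F$. It is enough to show that $\rho$ has finite image. For then its traces are algebraic over $\F$, so they generate a subfield of $D$, which injects into the residue field $\F$. And the traces topologically generate $D$, because $\rhobar$ is absolutely irreducible \cite[\S1.8]{Maz}.

Let $T\supseteq S$ be a finite set of finite places of $F^+$ outside which $F/F^+$ and $\pi$ are unramified. By \cite[Lemma~4.1.2]{CHT}, there is a solvable Galois totally real extension $L^+/F^+$, linearly disjoint from $\overline F^{\ker\rbar}(\zeta_p)$, whose completions above $T$ are any prescribed finite Galois extensions. Put $L=L^+F$. Taking the completions large enough, we arrange that
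\begin{itemize}
\item the places of $L^+$ above $T$ split in $L$;
\item the types $\tau_v$ become trivial over $L$;
\item $\rho|_{G_L}$ and $\mu|_{G_{L^+}}$ are unramified outside $p$.
\end{itemize}
The last point uses Lemma~\ref{lem:inertia} for $\rho$, and the fact that a $p$-adic character has finite order on inertia away from $p$. Hypothesis \ref{b} holds over $L$ by linear disjointness. Hypothesis \ref{a} holds for the base change of $\pi$, by \cite[Lemma~2.2.2]{BLGGT} and, in case (ord), \cite[Lemma~5.1.6]{Ger}.

Let $w$ be a place of $L$ above $v\in\Sp$. Restriction gives a map $R_w^\square\to R_v$. The target is a domain whose $\Qbar_p$-points are Zariski dense. These points restrict to potentially diagonalizable, respectively ordinary, lifts of one fixed weight and of trivial type. So the map factors through a local component $R_w$ of trivial type. After enlarging $E$, we may assume that each $R_w[1/p]$ is geometrically irreducible.

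Let $R_{\calS_L}$ be the analogue of $R_{\calS}$ for $\rhobar|_{G_L}$, $\mu|_{G_{L^+}}$ and the components $R_w$. As ramification set we take the places above $p$ in case (pd), and the places above $T$ in case (ord). This ring is finite over $\calO$. In case (ord) that is Theorem~\ref{thm:known}\ref{ordfinite}. In case (pd), apply Theorem~\ref{thm:known}\ref{seed} to any $\Qbar_p$-points of the $R_w$, and then apply Theorem~\ref{thm:known}\ref{minimal}.

By construction, $\rho|_{G_L}$ is classified by a map to $D$ from the finite ring $R_{\calS_L}/\varpi$. So $\rho(G_L)$ is finite, and hence so is $\rho(G_F)$.
\end{proof}

Theorem~\ref{thm:main} is contained in the following statement.

\begin{thm}\label{thm:refined}
Assume the hypotheses of Theorem~\ref{thm:main}, and choose any local component $R_v$ for each $v\in\Sp$. Then each irreducible component of $\Spec R^{\pol}$ contains an automorphic point $x$ such that $\rho_x|_{G_v}$ lies on $\Spec R_v$ for all $v\in\Sp$. This point has level potentially prime to $p$ in case \textup{(pd)}, and is $\iota$-ordinary in case \textup{(ord)}.
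\end{thm}

\begin{proof}
Let $A=R^{\pol}/\frakq$, with $\frakq$ a minimal prime. By \eqref{eq:pres} we have $\dim A\ge1+d$, so \eqref{eq:cut} gives $\dim A/JA\ge1$. Choose a domain quotient $D$ of $A/JA$ of dimension $1$. It is a quotient of $R_{\calS}$, so $\dim D/\varpi=0$ by Proposition~\ref{prop:charp}. Hence $\varpi\neq0$ in $D$, and $D$ is finite over $\calO$ by Nakayama's lemma for complete rings. An $\calO$-embedding $D\hookrightarrow\Qbar_p$ gives a point $x$ of $\Spec A$ whose restriction at each $v\in\Sp$ lies on $\Spec R_v$. Theorem~\ref{thm:lifting} applies to $x$.
\end{proof}

\begin{cor}\label{cor:ci}
Under the hypotheses of Theorem~\ref{thm:main}, $R^{\pol}$ is an $\calO$-flat complete intersection of dimension $1+d$.
\end{cor}

\begin{proof}
Take $A=R^{\pol}/\varpi$ in \eqref{eq:cut}. Together with Proposition~\ref{prop:charp} and \eqref{eq:pres}, this gives
\[ \dim R^{\pol}/\varpi\ \le\ d\ \le\ g-k\ \le\ \dim R^{\pol}/\varpi. \]
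So equality holds throughout, and $f_1,\dots,f_k,\varpi$ is a regular sequence in $\calO[[x_1,\dots,x_g]]$.
\end{proof}

\end{document}
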